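\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fq}{\mathbb{F}_{q}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\tet}{\vartheta}
\newcommand{\inv}{^{-1}}
\newcommand{\xd}{\xi_{D,\phi}}
\newcommand{\qd}{Q_{D,\phi}}
\newcommand{\irr}{\operatorname{Irr}}
\newcommand{\set}[2]{\{ #1 \colon #2 \}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\begin{document}

\title[Supercharacters in arbitrary characteristic]{Supercharacters of the Sylow $p$-subgroups of the finite classical groups in arbitrary characteristic}
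\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the hypothesis of odd characteristic from the supercharacter theory of Andr\'e and Neto. We construct a supercharacter theory for the unitary subgroup of every finite algebra group with involution, and obtain an orbit formula for the supercharacters of the maximal unipotent subgroups of all finite symplectic, orthogonal and unitary groups. In characteristic $2$, the theorem of Andr\'e and Neto holds unchanged in type $D_n$ and fails in types $B_n$ and $C_n$. For these types we find the correct elementary characters, parametrize the supercharacters and the superclasses, and compute the supercharacter table. The resulting theory is the coarsest one compatible with restriction from the unitriangular group. We also identify the irreducible characters of maximum degree in the symplectic case.
\end{abstract}

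\maketitle

\section{Introduction}

In the terminology of P. Diaconis and I. M. Isaacs \cite{DI}, a {\it supercharacter theory} of a finite group $G$ is a partition of $G$ into {\it superclasses}, together with a family of characters called {\it supercharacters}, such that:
\begin{enumerate}
\item there are as many supercharacters as superclasses;
\item each irreducible character occurs in exactly one supercharacter;
\item each supercharacter is constant on each superclass.
\end{enumerate}
We shall use the following facts from \cite[Section~2]{DI}. A supercharacter with set of irreducible constituents $X$ is a multiple of $\sigma_X=\sum_{\chi\in X}\chi(1)\chi$. The supercharacters form a basis of the functions which are constant on superclasses. The superclass sums span a subalgebra of the centre of $\C G$, and they determine the sets $X$.

The first example, due to C. Andr\'e \cite{A} and N. Yan \cite{Y}, concerns the unitriangular group $P=U_m(q)$, where $q$ is a power of a prime $p$. Its superclasses are the sets $1+PxP$, and each orbit $PxP$ contains exactly one {\it monomial} matrix, by which we mean a matrix with at most one nonzero entry in each row and column (see \cite[Appendix~A]{DI}). This theory is valid for every $p$.

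For a Sylow $p$-subgroup $U$ of a group of type $B_n$, $C_n$ or $D_n$, Andr\'e and A. M. Neto defined supercharacters as products of elementary characters indexed by basic subsets of roots. They proved that each irreducible character occurs in exactly one of them, first for large $p$ \cite{AN1} and then for all odd $p$ \cite{AN2}. The superclasses are the intersections of $U$ with the superclasses of $U_m(q)$ \cite{AN3}. S. Andrews \cite{An} extended the theory to unitary groups and to subgroups of pattern groups, and Andr\'e, P. Freitas and Neto \cite{AFN} extended it to all algebra groups with involution. A refinement for the orthogonal groups was given by A. N. Panov \cite{P}. All these papers assume that $p$ is odd, as their tools (division by $2$, the Cayley transform, the Glauberman correspondence) require. Moreover, new phenomena occur for $p=2$: character degrees need not be powers of $q$ \cite{GMP,LMP}, and the theorem of \cite{AN2} becomes false for symplectic groups (Remark~\ref{rmk:fail}).

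Our purpose is to remove the restriction on $p$. We construct a supercharacter theory for every group of the kind considered in \cite{AFN}, in any characteristic, which for odd $p$ is the known one. For $p=2$, the description of superclasses as intersections survives for the unitary groups and for $\Omega^{\pm}_{2n}(q)$. For $Sp_{2n}(q)\cong O_{2n+1}(q)$ the intersections must be split, and we determine exactly how. The elementary characters are then labelled by binary quadratic forms, and Arf invariants enter the parametrization. Groups of exceptional type are not considered.

The main idea is to embed $U$ and the additive group of its Lie algebra as two regular subgroups of one group of linear fractional transformations. No conjugation-equivariant bijection between them is then needed. The passage from a permutation group to a subalgebra of the group algebra of a regular subgroup is Schur's method \cite[Chapter~IV]{W}, which A. Hendrickson \cite{H} related to supercharacters. The group that we use is a unipotent analogue of the doubled group of Piatetski-Shapiro and Rallis \cite{GPR}. Our normal forms are related to the descriptions of Borel orbits on quadratic forms and symmetric matrices in characteristic $2$ by Y. Sanderson and by M. Carmassi; we prove what we need directly.

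Section~\ref{sec:def} defines the supercharacters in characteristic $2$ and states the main theorem. Section~\ref{sec:inv} contains the general construction. We classify the superclasses in Section~\ref{sec:cl}, compute the supercharacter table in Section~\ref{sec:val}, and finish the proof of the main theorem in Section~\ref{sec:orth}. Section~\ref{sec:max} treats the characters of maximum degree.

\section{Supercharacters} \label{sec:def}

Except in Section~\ref{sec:inv}, $q$ is a power of $2$. Let $\tet(t)=(-1)^{\operatorname{Tr}(t)}$, where $\operatorname{Tr}$ is the trace from $\fq$ to $\mathbb{F}_2$, and fix $\delta\in\fq$ with $\tet(\delta)=-1$. Let $J=J_n$ be the anti-diagonal permutation matrix of size $n$. For $x\in U_n(q)$ and a symmetric $n\times n$ matrix $w$, put
$$u(x,w)=\begin{pmatrix}1&wJ\\0&1\end{pmatrix}\begin{pmatrix}x&0\\0&Jx^{-T}J\end{pmatrix},$$
so that $u(x,w)u(x',w')=u(xx',w+xw'x^T)$.

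In {\it type $C_n$}, we let $U$ be the group of all these matrices. It is a Sylow $2$-subgroup of $Sp_{2n}(q)$; since $O_{2n+1}(q)\cong Sp_{2n}(q)$, this also accounts for type $B_n$. In {\it type $D_n$}, we require $w$ to be alternating (that is, to have zero diagonal), and $U$ is a Sylow $2$-subgroup of $\Omega^+_{2n}(q)$. In both types, the elements $u(1,w)$ form an abelian normal subgroup $N$.

We identify the set of positive roots with
$$\Phi=\set{(i,j)}{1\le i\le j,\ i+j\le 2n},$$
omitting the pairs $(i,i)$ in type $D_n$. Here $(i,j)$ stands for $\varepsilon_i+\varepsilon_j$ if $j\le n$, and for $\varepsilon_i-\varepsilon_{j'}$ if $j>n$, where $j'=2n+1-j$. A subset $D\subseteq\Phi$ is {\it basic} if the sets $\{i,j\}$, for $(i,j)\in D$, are pairwise disjoint; this agrees with \cite{AN2}. The elements of these sets are said to {\it lie on} $D$.

A {\it label} for $\alpha=(i,j)$ is a quadratic form
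$$F=aX_i^2+cX_iX_j+bX_j^2$$
over $\fq$, subject to the following conditions. If $i=j$, then $a\ne0$ and $b=c=0$. If $i<j$, then $c\neq0$. If $j>n$, or if the type is $D_n$, then $a=b=0$. We attach to $F$ a subgroup $U_\alpha$ and a linear character $\lambda_F$ of $U_\alpha$:
\begin{enumerate}
\item if $j\le n$, then $U_\alpha$ consists of the $u(x,w)\in U$ for which rows $i$ and $j$ of $x-1$ vanish, and $\lambda_F(u(x,w))=\tet(aw_{ii}+cw_{ij}+bw_{jj})$;
\item if $j>n$, then $U_\alpha$ consists of the $u(x,w)\in U$ with $x_{ik}=0$ for $i<k<j'$, and $\lambda_F(u(x,w))=\tet(cx_{ij'})$.
\end{enumerate}
The {\it elementary character} $\xi_F$ is the induced character $(\lambda_F)^U$. For labels with a single term, this is the definition of \cite{AN2}.

Let $D$ be basic, and let $\phi$ assign a label, with coefficients $a_\alpha,b_\alpha,c_\alpha$, to each $\alpha\in D$. We set
$$\xd=\prod_{\alpha\in D}\xi_{\phi(\alpha)}\qquad\text{and}\qquad \qd=\sum_{\alpha\in D}\phi(\alpha).$$
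Different roots of $D$ impose conditions on different rows of $x$, so the index of $U_D=\bigcap_{\alpha\in D}U_\alpha$ is the product of the indices of the $U_\alpha$. By Mackey's formula, $\xd$ is therefore induced from the linear character $\prod_\alpha\lambda_{\phi(\alpha)}$ of $U_D$.

We call $\alpha\in D$ {\it marked} if $a_\alpha\ne0$. A marked root $(k,l)$ {\it covers} an index $i$ if either $k<i<l$ or $k=l<i$. The pair $(D,\phi)$ is {\it reduced} if the following hold.
\begin{enumerate}
\item[(R1)] If $(i,j)$ is marked, then no marked root covers both $i$ and $j$.
\item[(R2)] If $\alpha=(i,j)$ and $b_\alpha\ne0$, then $\alpha$ is marked, no marked root covers $j$, and $a_\alpha b_\alpha/c_\alpha^2=\delta$.
\end{enumerate}
By (R1), a reduced pair has at most one root of the form $(k,k)$. In type $D_n$ every pair is reduced. We can now state our main result.

\begin{theorem} \label{thm:main}
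Let $q$ be even, and let $U$ be of type $C_n$ or $D_n$. Each irreducible character of $U$ is a constituent of $\xd$ for exactly one reduced pair $(D,\phi)$. These characters are the supercharacters of a supercharacter theory of $U$. It is the coarsest theory on whose superclasses all supercharacters of $U_{2n}(q)$ are constant.
\end{theorem}

\begin{remark} \label{rmk:fail}
Labels with a single term do not suffice in type $C_n$ for $n\ge2$. The elements $u(1,w)$ with $w$ supported on the entries $(1,1)$, $(1,2)$, $(2,1)$ form a central subgroup. A product of elementary characters with such labels over a basic subset restricts to a multiple of $\tet(aw_{11}+cw_{12})$ with $ac=0$. Hence it contains no irreducible character lying over $\tet(w_{11}+w_{12})$.
\end{remark}

\section{Groups defined by involutions} \label{sec:inv}

In this section the characteristic is arbitrary. We begin with the form of Schur's method that we need.

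\begin{lemma} \label{lem:schur}
Let a group $\Gamma$ act on the underlying set of a finite group $G$, and suppose that it induces all left translations and all inner automorphisms of $G$. Then the orbits of the stabilizer $\Gamma_1$ are the superclasses of a supercharacter theory of $G$.

Suppose also that $G$ carries an abelian group law $+$, with the same identity element, whose translations are induced by $\Gamma$. Then the following hold.
\begin{enumerate}
\item[(a)] The product of two superclass sums is the same for the two group laws.
\item[(b)] For $\lambda\in\irr(G,+)$, let $\omega_\lambda(g)$ be the mean of $\lambda$ over the superclass of $g$. The functions $\omega_\lambda$ are exactly the normalized supercharacters $\sigma_X/\sigma_X(1)$, and $\sigma_X$ is the sum of those $\lambda$ for which $\omega_\lambda=\sigma_X/\sigma_X(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal A\subseteq\C G$ be the span of the orbit sums of $\Gamma_1$. Since $\Gamma$ is transitive, $T\mapsto T(1)$ is a linear bijection from $\operatorname{End}_\Gamma(\C G)$ to $\mathcal A$. Each $T$ commutes with left translations, so $T(f)=f\,T(1)$ for $f\in\C G$. Hence $S(1)\,T(1)=(TS)(1)$, and $\mathcal A$ is a subalgebra. The same formula holds for the law $+$, which proves (a).

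The orbits are unions of conjugacy classes, so $\mathcal A$ is a unital subalgebra of the centre of $\C G$. Its primitive idempotents therefore form a basis, and they are the elements $|G|\inv\sum_g\overline{\sigma_X(g)}\,g$, where $X$ runs over a partition of $\irr(G)$. Thus the $\sigma_X$ are constant on the orbits and equal to them in number.

By (a), the same idempotents arise from the law $+$. Hence $\sigma_X=\sum_{\lambda\in\Omega_X}\lambda$ for a partition $\{\Omega_X\}$ of $\irr(G,+)$. Finally, $\omega_\lambda$ is the orthogonal projection of $\lambda$ on the span of the $\sigma_X$, which is $\sigma_X/|\Omega_X|$ for $\lambda\in\Omega_X$.
\end{proof}

Let $R$ be a finite ring with an involution $*$, and let $\frn=\frn^*$ be a nilpotent ideal. We put
$$P=1+\frn,\qquad H=\set{g\in P}{g^*g=1},\qquad \frh=\set{y\in\frn}{y^*=-y}.$$
This setting includes all algebra groups with involution. The maps $y\mapsto aya^*$, for $a\in P$, will be called {\it congruences}.

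\begin{theorem} \label{thm:gen}
The group $H$ has a supercharacter theory in which the superclass of $1+x$ is
$$\set{1+ax(1+zx)\inv a^*}{a\in P,\ z\in\frn,\ a^*a+z+z^*=1}.$$
Suppose that $\eta+\eta^*=1$ for some $\eta\in R$. Then $\kappa(1+x)=x(1+\eta x)\inv$ defines a bijection $\kappa\colon H\to\frh$, which carries the superclasses to the orbits of the group of maps
\begin{equation} \label{eq:moves}
y\mapsto ay(1+zy)\inv a^*\qquad(a\in P,\ z\in\frh).
\end{equation}
Moreover, (a) and (b) of Lemma~\ref{lem:schur} hold for the addition transported from $\frh$.
\end{theorem}

\begin{proof}
The group $1+M_2(\frn)$ acts on $\frn$ by $\sm abcd\cdot x=(ax+b)(cx+d)\inv$. We extend $*$ to matrices as the conjugate transpose, and set
$$B=\sm1110,\qquad \Gamma=\set{\gamma\in1+M_2(\frn)}{\gamma^*B\gamma=B}.$$
We have $1+x\in H$ if and only if $\binom x1^{*}B\binom x1=x^*x+x^*+x$ vanishes. Since $\gamma\binom x1=\binom{\gamma\cdot x}{1}(cx+d)$, the group $\Gamma$ preserves $H-1$, and thus acts on $H$. For $g\in H$, the matrices $\sm g{g-1}01$ and $\sm g00g$ lie in $\Gamma$, and they induce left translation and conjugation by $g$. So Lemma~\ref{lem:schur} applies.

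The stabilizer of $x=0$ consists of the matrices $\sm a0cd$ with $a^*d=1$ and $a^*a+a^*c+c^*a=1$. Putting $z=a^*c$, we obtain the first assertion.

The matrix $M=\sm10\eta1$ normalizes $1+M_2(\frn)$, and induces the permutation $x\mapsto x(1+\eta x)\inv$ of $\frn$. Moreover, $B=M^*B_0M$ with $B_0=\sm0110$. Hence $\kappa(H)=\frh$, and $M\Gamma M\inv$ is the group defined by $B_0$ in place of $B$. It contains the translations $\sm1b01$ for $b\in\frh$. Its stabilizer of $0$ consists of the matrices $\sm a0cd$ with $a^*d=1$ and $z=a^*c\in\frh$. These are parametrized bijectively by the pairs $(a,z)$, and act as in \eqref{eq:moves}.
\end{proof}

We next show that congruences alone suffice for all classical groups other than the symplectic groups in characteristic $2$. We denote the matrix units by $e_{ij}$.

\begin{lemma} \label{lem:elim}
Let $q$ be even, and let $y$ be a symmetric $m\times m$ matrix over $\fq$. For some $g\in U_m(q)$, the matrix $gyg^T$ is a sum of matrices $r(e_{ij}+e_{ji})+se_{ii}$ (with $i<j$ and $r\ne0$) and $se_{ii}$ (with $s\ne0$), whose index sets are pairwise disjoint. If $y$ is alternating, then this sum is monomial.
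\end{lemma}

\begin{proof}
We may add a multiple of a row to an earlier row, provided that we do the same with the columns. Let $j$ be the last nonzero column, and let $i\le j$ be maximal with $y_{ij}\ne0$. Use row $i$ to clear the rest of column $j$. If $i<j$, then use row $j$ to clear the entries $y_{ki}$ with $k\ne i,j$. Now apply induction to the remaining indices. An alternating matrix stays alternating.
\end{proof}

The orthogonal groups in characteristic $2$ fit into our setting as follows. Let $\mathsf q$ be a quadratic form on an $\fq$-space $V$, with $q$ even and with nondegenerate polar form $(\,,)$, and let $*$ be the adjoint. Take a chain of totally singular subspaces with largest member $W$, and complete it by $0$, $V$ and the perpendicular spaces. Let $R$ be the ring of endomorphisms preserving the completed chain, and let $\frn$ consist of those which map each member into the preceding one.

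Write $V=W\oplus Z\oplus W'$, with $W'$ totally singular and $Z=(W\oplus W')^\perp$. Let $\eta$ be $0$ on $W$, be $1$ on $W'$, and restrict to an endomorphism of $Z$ with $(v,\eta v)=\mathsf q(v)$ for $v\in Z$. Then $\eta\in R$ and $(v,\eta v)=\mathsf q(v)$ for all $v\in V$, so that $\eta+\eta^*=1$. We call the group of isometries of $\mathsf q$ in $P$ an {\it orthogonal radical}. Maximal chains give the Sylow $2$-subgroups of $\Omega^\pm_{2n}(q)$.

\begin{theorem} \label{thm:even}
Suppose that either $U=H$ and $\eta$ is central in $R$, or $U$ is an orthogonal radical. Then $\fru=\kappa(U)$ is an additive group, invariant under congruence. The nonempty sets $U\cap(1+PxP)$ are the superclasses of a supercharacter theory of $U$, and $\kappa$ maps them onto the congruence classes in $\fru$. The characters $\sigma_X$ are the sums $\sum_{\lambda\in\Omega}\lambda\circ\kappa$, where $\Omega$ is a $P$-orbit on $\irr(\fru,+)$.
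\end{theorem}

\begin{proof}
In the first case $\fru=\frh$. In the second, let $g\in H$, $y=\kappa(g)$ and $v=(1-\eta y)w$ with $w\in V$. Then $gv=v+yw$, and
$$\mathsf q(gv)-\mathsf q(v)=\mathsf q(yw)+(w-\eta yw,yw)=(w,yw).$$
Thus $\fru$ consists of the $y\in\frn$ with $(w,yw)=0$ for all $w$. This proves the first assertion.

Fix $y\in\fru$. We claim that, if $a\in\frn^k$ and $ay\in\fru$, then $ay=by+yb^*$ for some $b\in\frn^k$. In the first case $ay=ya^*$, and we take $b=\eta a$. In the second, choose a basis adapted to the chain, with Gram matrix $G$. The matrix $Y=yG\inv$ is alternating, and a change of basis replaces it by $gYg^T$. By Lemma~\ref{lem:elim}, we may assume that $Y$ is monomial. Then $\frn^kY$ is spanned by matrix units, so the upper triangular part of the alternating matrix $aY$ equals $bY$ for some $b\in\frn^k$. Hence $aY=bY+Yb^T$, which is the claim.

Every element of $PyP\cap\fru$ is congruent to one of the form $(1+a)y$ with $a\in\frn$. If $a\in\frn^k$ and $b$ is as above, then $y(1+b^*)=(1+a-b)y$, and so
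$$(1+b)\inv(1+a)y(1+b^*)\inv=(1+b)\inv(1+a)(1+a-b)\inv y\in(1+\frn^{2k})y.$$
Iterating, we see that $PyP\cap\fru$ is the congruence class of $y$. Since $\kappa(1+x)\in xP$, these classes correspond to the sets $U\cap(1+PxP)$.

Finally, let $\Gamma$ be as in the previous proof, and apply Lemma~\ref{lem:schur} to the stabilizer of the set $U$ in $\Gamma$. This stabilizer induces the left translations and inner automorphisms of $U$, the translations of $\fru$, and the congruences. So the superclass of $y$ contains its congruence class, and by \eqref{eq:moves} it lies in $PyP\cap\fru$. The last assertion follows from Lemma~\ref{lem:schur}(b).
\end{proof}

For odd $p$ we may take $\eta=\frac12$, and we recover the theories of \cite{AN3,An,AFN}. For the unitary groups over $\mathbb F_{q^2}$ we may take a scalar with $\eta+\eta^q=1$, in any characteristic. The remaining classical groups are the symplectic groups in characteristic $2$, for which we use Theorem~\ref{thm:gen} itself.

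\section{Superclasses} \label{sec:cl}

We return to the notation of Section~\ref{sec:def}. Let $R$ be the ring of upper triangular matrices of size $2n$, and let $P=U_{2n}(q)$, $x^*=J_{2n}x^TJ_{2n}$ and $\eta=\operatorname{diag}(0_n,1_n)$. We give $U$ the supercharacter theory of Theorem~\ref{thm:gen} in type $C_n$, and that of Theorem~\ref{thm:even} in type $D_n$. From now on we identify $u=u(x,w)$ with
\begin{equation} \label{eq:y}
y=\kappa(u)J_{2n}=\begin{pmatrix}w&(x-1)J\\J(x-1)^T&0\end{pmatrix}.
\end{equation}
Thus $U$ becomes the space $\frs$ of symmetric matrices (alternating in type $D_n$) with $y_{ij}=0$ for $i+j>2n$. The congruences become the maps $y\mapsto gyg^T$, and the superclasses of $P$ meet $U$ in the sets $PyP^T\cap\frs$. We write $K(y)$ for the superclass of $y$ in $U$.

Let $e_1,\dots,e_{2n}$ be the standard column vectors, let $V_i$ be the span of the first $i$ of them, and let $A_i=e_i+V_{i-1}$. A {\it block} at $\beta=(i,j)\in\Phi$ is a matrix
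$$Y_\beta=r_\beta(e_{ij}+e_{ji})+s_\beta e_{ii}\in\frs,$$
where $r_\beta\ne0$ if $i<j$, and $r_\beta=0\ne s_\beta$ if $i=j$. A {\it block sum} is a sum of blocks over a basic subset $D'$. By Lemma~\ref{lem:elim}, every element of $\frs$ is congruent to a block sum. We call $s_\beta$ {\it free} if the type is $C_n$ and $j>n$.

\begin{proposition} \label{prop:cl}
Let $y=\sum_{\beta\in D'}Y_\beta$ be a block sum. Choose vectors $v_i\in A_i$, and new values in $\fq$ for the free $s_\beta$, independently and uniformly at random. Then
\begin{equation} \label{eq:rand}
\sum_{\beta=(i,j)\in D'}\big(r_\beta(v_iv_j^T+v_jv_i^T)+s_\beta v_iv_i^T\big)
\end{equation}
is uniformly distributed on $K(y)$. Moreover, $K(y)$ is the product in $U$ of the superclasses $K(Y_\beta)$.
\end{proposition}

\begin{proof}
The columns $v_i$ of $g\in P$ range independently over the sets $A_i$, and for fixed $s_\beta$ the matrix \eqref{eq:rand} is $gyg^T$. This gives the first assertion in type $D_n$.

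In type $C_n$, the maps \eqref{eq:moves} become $y\mapsto g\tau_z(y)g^T$. Here $\tau_z(y)=y(1+zy)\inv$, and $z$ is symmetric with $z_{ij}=0$ for $i+j\le2n+1$. A uniform choice of $(g,z)$ gives a uniform element of $K(y)$, and $\tau_{z+z'}=\tau_z\tau_{z'}$.

Suppose that $z=f+f^T$, where $f=te_{ij}$ and $i<j$. Then $j>n$, so $f\tilde yf^T=0$ for every $\tilde y\in\frs$. Thus $1+z\tilde y=(1+f\tilde y)(1+f^T\tilde y)$, and $\tau_z(\tilde y)=h\tilde yh^T$ with $h=(1+\tilde yf^T)\inv\in P$. Hence the off-diagonal part of $z$ preserves every congruence class, and may be ignored.

If $z=te_{jj}$ with $j>n$, then $\tau_z(y)=y+t(ye_j)(ye_j)^T$. On a block sum, this adds $tr_\beta^2$ to $s_\beta$ if $\beta=(i,j)\in D'$ for some $i$, and has no effect otherwise. The first assertion follows.

The summands of \eqref{eq:rand} are independent. So the superclass sum of $K(y)$ is a positive multiple of the product of those of the $K(Y_\beta)$ in the group algebra of $(\frs,+)$. By Lemma~\ref{lem:schur}(a), the same holds in $\C U$.
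\end{proof}

We say that $(k,l)$ is {\it nested in} $(i,j)$ if $i<k\le l<j$. A block sum is {\it reduced} if $s_\beta=0$ whenever $s_\beta$ is free, and whenever some $\gamma\in D'$ with $s_\gamma\ne0$ is nested in $\beta$.

\begin{theorem} \label{thm:cl}
Every superclass of $U$ contains exactly one reduced block sum.
\end{theorem}

\begin{proof}
Start with any block sum in the superclass, and make the free parameters zero. Suppose that $\gamma=(k,l)$ is nested in $\beta=(i,j)$ and that $s_\gamma\ne0$. In \eqref{eq:rand}, take
$$v_k=e_k+te_i,\qquad v_j=e_j+tr_\beta\inv(s_\gamma e_k+r_\gamma e_l),$$
and $v_h=e_h$ for all other $h$. The only effect is to add $t^2s_\gamma$ to $s_\beta$, so we can make $s_\beta=0$. Repeating this step gives a reduced block sum.

For a block sum $y$, the monomial matrix in $PyP^T$ is obtained by deleting the terms $s_\beta e_{ii}$ with $i<j$. Hence $K(y)$ determines $D'$, all the $r_\beta$, and the $s_\beta$ with $i=j$. For $\beta=(i,j)\in D'$ with $i<j\le n$, consider
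$$S_\beta(y)=\set{f^Tyf}{f\in\fq^{2n},\ f_1=\dots=f_{i-1}=0,\ f_i=1,\ yf\in V_j}.$$
The substitution $f\mapsto g^Tf$ shows that this set is invariant under congruence. For a block sum we have $f^Tyf=\sum_{\gamma=(k,l)}s_\gamma f_k^2$. The conditions on $f$ force $f_k=0$ if $k<i$ or $l>j$, and they allow $f=e_i+te_k$ if $\gamma$ is nested in $\beta$. So $S_\beta(y)=\fq$ if some $\gamma$ nested in $\beta$ has $s_\gamma\ne0$, and $S_\beta(y)=\{s_\beta\}$ otherwise. This does not involve the free parameters, so it depends only on $K(y)$. It determines $s_\beta$ when $y$ is reduced.
\end{proof}

Thus, in type $C_n$ with $n\ge2$, some of the sets $PyP^T\cap\frs$ split into several superclasses. The next result shows that none of this splitting can be avoided.

\begin{theorem} \label{thm:min}
Suppose that every set $PyP^T\cap\frs$ is a union of superclasses of some supercharacter theory of $U$. Then so is every $K(y)$.
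\end{theorem}

\begin{proof}
By Theorem~\ref{thm:even}, we may assume that the type is $C_n$. Call a set {\it admissible} if it is a union of superclasses of the given theory. Admissible sets are closed under Boolean operations. They are also closed under products, because the superclass sums span an algebra. By Proposition~\ref{prop:cl}, it suffices to treat a block $Y$ at a root $(i,j)$.

If $i=j$ or $j>n$, then $K(Y)=PYP^T\cap\frs$ by the previous proof. Let $i<j\le n$, fix $r\ne0$, and put $K_s=K(r(e_{ij}+e_{ji})+se_{ii})$. The disjoint union $M=\bigcup_{s\in\fq}K_s$ has the form $PYP^T\cap\frs$, so it is admissible. Given $s\ne0$, let $t=r^2/s$ and $L=K(te_{jj})$. Since $L\subseteq N$, the admissible set $LL$ consists of the matrices
$$tvv^T+t(v+f)(v+f)^T=t(fv^T+vf^T)+tff^T\qquad(v\in A_j,\ f\in V_{j-1}).$$
If $f=\rho v'$ with $\rho\ne0$ and $v'\in A_k$, then this matrix lies in the superclass of the block at $(k,j)$ with parameters $t\rho$ and $t\rho^2$. It lies in $M$ exactly when $k=i$ and $t\rho=r$, and then $t\rho^2=s$. Hence $K_s=LL\cap M$ is admissible. So is the remaining part $K_0$ of $M$.
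\end{proof}

\section{A supercharacter formula} \label{sec:val}

We write $\E$ for a mean value, and $[\mathcal S]$ for $1$ or $0$ according as the statement $\mathcal S$ is true or false. Since $\tet(t^2)=\tet(t)$, we have
\begin{equation} \label{eq:gauss}
\E_{t\in\fq}\,\tet(\mu t^2+\nu t)=[\mu=\nu^2].
\end{equation}

For a quadratic form $Q=\sum_{i\le j}Q_{ij}X_iX_j$ on $\fq^{2n}$ and $y\in\frs$, put $\langle Q,y\rangle=\sum_{i\le j}Q_{ij}y_{ij}$. Let $\omega_Q(y)$ be the mean of $\tet(\langle Q,\cdot\rangle)$ over $K(y)$. By Lemma~\ref{lem:schur}(b), the functions $\omega_Q$ are exactly the normalized supercharacters of $U$. The terms of $Q$ with $(i,j)\notin\Phi$ do not affect $\omega_Q$. Moreover, $\langle Q\circ g,y\rangle=\langle Q,gyg^T\rangle$, so $\omega_{Q\circ g}=\omega_Q$ for $g\in P$.

Let $B_Q$ be the polar form of $Q$. For a block sum $y$, Proposition~\ref{prop:cl} gives
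\begin{equation} \label{eq:prod}
\omega_Q(y)=\prod_{\beta\in D'}\omega_Q(Y_\beta),\qquad \omega_Q(Y_\beta)=\E\,\tet\big(r_\beta B_Q(v,v')+s_\beta Q(v)\big).
\end{equation}
Here $\beta=(i,j)$, and the mean is over $v\in A_i$ and $v'\in A_j$, and also over $s_\beta$ if it is free.

Let $F$ be a label for $(k,l)$ with coefficients $a,b,c$, and let $Y$ be a block at $(i,j)$ with parameters $r,s$. Put $\bar l=l$ if $k<l$, and $\bar l=n+\frac12$ if $k=l$. We define $T(F,Y)=1$ if $k>i$. If $k\le i$ and $i<j$, then $T(F,Y)$ is given by the table
$$\begin{array}{c|ccccc}
&\bar l<i&\bar l=i&i<\bar l<j&\bar l=j&\bar l>j\\ \hline
k=i&&&0&\tet(as+cr)&\tet(as)\\
k<i&q^{-2}&0&q\inv&[as=c^2r^2]&[as=0]
\end{array}$$
and, if $k\le i=j$, by the table
$$\begin{array}{c|ccc}
&\bar l<i&\bar l=i&\bar l>i\\ \hline
k=i&&&\tet(as)\\
k<i&q\inv\tet(ab/c^2)&[a=c^2s]\,\tet(bs)&[a=0]
\end{array}$$
The empty positions do not occur.

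\begin{lemma} \label{lem:table}
Let $D$ be basic with at most one root of the form $(k,k)$, and let $Q=\qd$. Then $\omega_Q(Y)=\prod_{\alpha\in D}T(\phi(\alpha),Y)$ for every block $Y$. If $D$ has no root $(k,k)$, then $\omega_Q(y)=\E_{g\in P}\,\tet(\langle Q,gyg^T\rangle)$ for all $y\in\frs$.
\end{lemma}

\begin{proof}
In this proof, subscripts on $v$ and $v'$ denote coordinates. The coordinate $v_h$ is uniform, $1$ or $0$ according as $h<i$, $h=i$ or $h>i$, and similarly for $v'$ and $j$. First keep $s$ fixed. Different labels involve different coordinates, so the mean in \eqref{eq:prod} has one factor for each label $F$. If $F$ belongs to $(k,l)$ with $k<l$, this factor is
$$\E\,\tet\big(cr(v_kv'_l+v_lv'_k)+s(av_k^2+cv_kv_l+bv_l^2)\big).$$
For $k>i$ it is $1$. For $k=i$ it is $\tet(as)\,\E\,\tet(crv'_l)$, in agreement with the tables.

Let $k<i<j$. Averaging over $v'_k$ imposes the condition $v_l=0$, which has probability $q\inv$, $0$ or $1$ according as $l<i$, $l=i$ or $l>i$. By \eqref{eq:gauss}, averaging over $v_k$ then imposes $as=(crv'_l)^2$. This has probability $q\inv$, $[as=c^2r^2]$ or $[as=0]$ according as $l<j$, $l=j$ or $l>j$. This gives the first table.

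Let $k<i=j$, so that $r=0$. Averaging over $v_k$ leaves $[a=c^2sv_l^2]\,\tet(bsv_l^2)$, which gives the second table.

If $k=l$, the factor is $\E\,\tet(asv_k^2)$. It equals $1$, $\tet(as)$ or $[s=0]$ according as $k>i$, $k=i$ or $k<i$. This agrees with the tables when $j\le n$.

It remains to average over $s$ when it is free, so that $j>n$. A factor with $k<l$ does not depend on $s$, because either $l\le n<j$ or $a=b=0$. There is at most one factor with $k=l$, and its mean over $s$ is $1$, $0$ or $q\inv$, as the first table prescribes. If there is no such factor, averaging over the free parameters has no effect. This proves the last assertion for block sums, and hence for all $y$, since both sides are invariant under congruence.
\end{proof}

We now identify the elementary characters. The averaging over the last $n$ columns in the following proof is similar to the one used for odd $p$ in \cite{An}.

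\begin{proposition} \label{prop:elem}
For every label $F$ we have $\xi_F=\xi_F(1)\,\omega_F$.
\end{proposition}

\begin{proof}
Let $F$ belong to $\alpha=(i,j)$, and let $\lambda^\circ$ be the extension of $\lambda_F$ by zero. Let $u=u(x,w)$ correspond to $y$ as in \eqref{eq:y}. Since $N\subseteq U_\alpha$, we have
\begin{equation} \label{eq:ind}
\xi_F(u)/\xi_F(1)=\E_{h\in U_n(q)}\,\lambda^\circ\big(u(hxh\inv,hwh^T)\big).
\end{equation}
Write the rows of a random $g\in P$ as $\ell_k=(h_k,m_k)$, with two halves of length $n$. For $k\le n$, the $h_k$ are the rows of a random $h\in U_n(q)$, and the $m_k$ are uniform. For $k>n$, we have $h_k=0$. By \eqref{eq:y},
$$\ell_ky\ell_l^T=h_kwh_l^T+h_k(x-1)Jm_l^T+h_l(x-1)Jm_k^T;$$
in particular, $\ell_ky\ell_k^T=h_kwh_k^T$.

Suppose that $i<j$. By Lemma~\ref{lem:table},
$$\omega_F(y)=\E\,\tet(a\ell_iy\ell_i^T+c\ell_iy\ell_j^T+b\ell_jy\ell_j^T).$$
If $j\le n$, averaging over $m_i$ and $m_j$ imposes $h_i(x-1)=h_j(x-1)=0$. This says that rows $i$ and $j$ of $hxh\inv-1$ vanish, and we obtain \eqref{eq:ind}.

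If $j>n$, then $Jm_j^T$ has arbitrary coordinates before position $j'$, a $1$ in that position, and zeros after it. Averaging over $m_j$ forces the first $j'-1$ coordinates of $h_i(x-1)$ to vanish, and leaves $\tet(ct)$, where $t$ is its coordinate in position $j'$. Right multiplication by $h\inv$ preserves this condition and the value $t$, so we obtain \eqref{eq:ind} again.

Finally, suppose that $i=j$. The right side of \eqref{eq:ind} equals
$$\E\,[y\ell_i^T\in V_n]\,\tet(a\ell_iy\ell_i^T).$$
This is invariant under congruence, so we may assume that $y$ is a block sum. Then $y\ell_i^T\in V_n$ means that $\ell_ie_k=0$ for all $(k,l)\in D'$ with $l>n$. This is exactly the condition imposed by averaging $\tet(a\ell_iy\ell_i^T)$ over the free parameters. By Proposition~\ref{prop:cl}, the displayed mean is $\omega_F(y)$.
\end{proof}

Combining \eqref{eq:prod} with Lemma~\ref{lem:table} (applied to $D$ and to each of its roots) and Proposition~\ref{prop:elem}, we obtain the supercharacter table.

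\begin{theorem} \label{thm:val}
For every reduced pair $(D,\phi)$ we have $\xd=\xd(1)\,\omega_{\qd}$. Its value on the superclass of a block sum $\sum_{\beta\in D'}Y_\beta$ is
$$|U:U_D|\prod_{\alpha\in D}\prod_{\beta\in D'}T(\phi(\alpha),Y_\beta).$$
\end{theorem}

\section{Orthogonality of supercharacters} \label{sec:orth}

It remains to show that the reduced pairs give each function $\omega_Q$ exactly once. We start with a normal form for quadratic forms in the first $n$ variables. The group $U_n(q)$ acts on them through the substitutions $X_i\mapsto X_i+tX_j$ with $i<j$.

\begin{lemma} \label{lem:quad}
Every $U_n(q)$-orbit of quadratic forms in $X_1,\dots,X_n$ contains $\qd$ for some reduced pair $(D,\phi)$ of type $C_n$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:elim}, with the order of the indices reversed, to the polar form. This brings the quadratic form to the shape
$$\sum_{(i,j)\in D}c_{ij}X_iX_j+\sum_{k\le n}d_kX_k^2,$$
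where $D$ is basic, and $i<j\le n$ and $c_{ij}\ne0$ for $(i,j)\in D$. Such a root is marked when $d_i\neq 0$. For $(i,j),(k,l)\in D$, the following substitutions change only the coefficients indicated.
\begin{enumerate}
\item[(S1)] If $i<k<l<j$, take $X_i\mapsto X_i+tX_k$ and $X_l\mapsto X_l+t'X_j$, where $t'=tc_{ij}/c_{kl}$. This adds $t^2d_i$ to $d_k$, and $t'^2d_l$ to $d_j$.
\item[(S2)] If $i<k<j<l$, take $X_k\mapsto X_k+tX_j$ and $X_i\mapsto X_i+t'X_l$, where $t'=tc_{kl}/c_{ij}$. This adds $t^2d_k$ to $d_j$, and $t'^2d_i$ to $d_l$.
\item[(S3)] Take $X_i\mapsto X_i+tX_j$. This adds $tc_{ij}+t^2d_i$ to $d_j$.
\end{enumerate}

Using (S1), we decrease the number of marked roots until none is nested in another. Next we run through the marked roots $(i,j)$ in increasing order of $j$. If a marked root $(k,l)$ covers $j$, then $i<k$, and we use (S2) to make $d_j=0$. The only other coefficient affected is $d_l$, and $l>j$.

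We then use (S3) on each root with $d_j\ne0$. If the root is unmarked, we can make $d_j=0$. If it is marked, we can add any element $\tau^2+\tau$ to $d_id_j/c_{ij}^2$, and so make this quantity $0$ or $\delta$.

Finally, suppose that $d_k\ne0$ for some $k$ not lying on $D$, and take the least such $k$. Substitutions $X_k\mapsto X_k+tX_l$ make $d_l=0$ for all $l>k$, and change nothing else. We then adjoin $(k,k)$ to $D$. The resulting pair satisfies (R1) and (R2).
\end{proof}

\begin{proposition} \label{prop:exist}
For every quadratic form $Q$ on $\fq^{2n}$, there is a reduced pair $(D,\phi)$ with $\omega_Q=\omega_{\qd}$.
\end{proposition}

\begin{proof}
We may discard the terms which involve only $X_{n+1},\dots,X_{2n}$. By Lemma~\ref{lem:quad}, and after discarding all squares in type $D_n$, we may assume that
$$Q=Q_{D_0,\phi_0}+\sum_{k\le n}X_k\mu_k.$$
Here $(D_0,\phi_0)$ is reduced, all indices on $D_0$ are at most $n$, and the $\mu_k$ are linear forms in $X_{n+1},\dots,X_{2n}$.

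We claim that the terms $X_k\mu_k$ with $k$ on $D_0$ do not affect $\omega_Q$. By \eqref{eq:prod}, it suffices to consider a block at $(i,j)$. If $j\le n$, then only $Q_{D_0,\phi_0}$ matters. If $j>n$, averaging over the first $n$ coordinates of $v'$ restricts the mean to those $v\in A_i\subseteq V_n$ with $B_Q(v,V_n)=0$. In type $C_n$, averaging over $s$ also imposes $Q(v)=0$. These conditions depend only on $Q_{D_0,\phi_0}$. Since $D_0$ has at most one root $(k,k)$, they force $X_k(v)=0$ for every $k$ on $D_0$. For such $v$, the terms in question contribute nothing to $B_Q(v,v')$. This proves the claim, and we delete these terms.

Let $I$ be the set of indices $k\le n$ not on $D_0$. Unitriangular substitutions among the variables indexed by $I$, and among the last $n$ variables, fix $Q_{D_0,\phi_0}$. By Gaussian elimination, they make the coefficient matrix of $\sum_{k\in I}X_k\mu_k$ monomial. After discarding the terms $X_iX_j$ with $i+j>2n$, we have the form $\qd$ of a reduced pair.
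\end{proof}

\begin{proposition} \label{prop:unique}
A reduced pair $(D,\phi)$ is determined by the function $\omega=\omega_{\qd}$.
\end{proposition}

\begin{proof}
We use the values given by Lemma~\ref{lem:table}. Consider a block at $(i,j)$ with $i<j$ and $s=0$. The factors coming from roots other than $(i,j)$ are nonnegative. If $(i,j)\in D$, they are positive, because $D$ is basic, and the remaining factor is $\tet(cr)$. Hence $(i,j)\in D$ if and only if $\omega$ is negative on some such block, and the signs determine $c$. This settles type $D_n$.

In type $C_n$, we must also recover the coefficient $d_i$ of $X_i^2$ in $\qd$ for each $i\le n$. Suppose that $d_1,\dots,d_{i-1}$ are known. Then we know the marked roots which cover $i$, and the labels of the roots $(k,l)$ with $l<i$. There are three cases.

Firstly, suppose that $(i,j)\in D$ with $i<j$. If $j>n$, or if a marked root covers both $i$ and $j$, then $d_i=0$. Otherwise, the value of $\omega$ on each block at $(i,j)$ is a positive multiple of $\tet(d_is+cr)$, and this determines $d_i$.

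Secondly, suppose that $(k,i)\in D$ with $k<i$, and let $a,c$ be the known coefficients of its label. By (R2), $d_i=0$ unless $a\neq 0$ and $i$ is not covered. In that case, the value of $\omega$ at $(a/c^2)e_{ii}$ is a known nonzero multiple of $\tet(ad_i/c^2)$. This decides whether $ad_i/c^2$ is $0$ or $\delta$.

In the remaining case, $d_i\ne0$ if and only if $(i,i)\in D$. If $(k,k)\in D$ for some $k<i$, then $d_i=0$; so assume that there is no such root. If $i$ is not covered, then $\omega(se_{ii})$ is a known nonzero multiple of $\tet(d_is)$ for every $s\ne0$. If $i$ is covered, take the marked root $(k,j)$ covering $i$ with $j$ maximal, and let $a,c$ be its coefficients. On a block at $(i,j)$ with $s=c^2r^2/a$, the value of $\omega$ is a positive multiple of $\tet(d_is)$. As $r$ varies, $s$ takes all nonzero values. In both situations $d_i$ is determined.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
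By Theorem~\ref{thm:val} and Propositions~\ref{prop:exist} and~\ref{prop:unique}, the map $(D,\phi)\mapsto\xd/\xd(1)$ is a bijection from the reduced pairs to the functions $\sigma_X/\sigma_X(1)$ of the theory of Section~\ref{sec:cl}. The sets $X$ partition $\irr(U)$, so the first two assertions follow.

The supercharacters of $U_{2n}(q)$ are constant on the superclasses of a theory of $U$ exactly when every set $PyP^T\cap\frs$ is a union of those superclasses. Our theory has this property by \eqref{eq:moves}. By Theorem~\ref{thm:min}, every other theory with this property refines it.
\end{proof}

In particular, the characters $\xd$ of the reduced pairs are pairwise orthogonal, their span is closed under multiplication, and the regular character of $U$ is
$$\sum_{(D,\phi)}\frac{\xd(1)}{\langle\xd,\xd\rangle}\,\xd.$$

\section{Irreducible characters of maximum degree} \label{sec:max}

For odd $q$, the irreducible characters of maximum degree in type $C_n$ are supercharacters \cite{AN2}. We conclude by showing that this remains true for even $q$, with a different list. For earlier work on the character degrees of these groups, see \cite{GMP,S}; our point here is the identification with supercharacters.

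\begin{theorem}
Let $q$ be even, and let $U$ be of type $C_n$. The maximum degree of an irreducible character of $U$ is $q^{n(n-1)/2}$. The irreducible characters of this degree are the $\xd$ for the reduced pairs with
$$D=\{(1,2),(3,4),\dots,(2h-1,2h)\}\cup D_1,\qquad D_1\subseteq\{(2h+1,2h+1)\},$$
in which the indices on $D$ are $1,\dots,n-1$ or $1,\dots,n$, and no root $(2i-1,2i)$ is marked. Their number is $2(q-1)^{n/2}$ if $n$ is even, and $q(q-1)^{(n-1)/2}$ if $n$ is odd.
\end{theorem}

\begin{proof}
Since $N$ is abelian and normal, every $\chi\in\irr(U)$ has degree at most $|U:N|=q^{n(n-1)/2}$. Equality holds exactly when $\chi$ is induced from a linear character of $N$ with trivial stabilizer in $U_n(q)$. The linear characters of $N$ correspond to the quadratic forms in $X_1,\dots,X_n$. By Lemma~\ref{lem:quad}, it suffices to consider the forms $Q=\qd$ of reduced pairs.

Suppose that $Q$ has trivial stabilizer. Every index $k<n$ lies on $D$, as otherwise $X_k\mapsto X_k+X_n$ fixes $Q$. No root $(i,j)$ with $i<j$ is marked, as otherwise (S3) with $t=c_{ij}/d_i$ fixes $Q$. So these roots have $d_i=d_j=0$, and (S1) and (S2) show that their intervals $[i,j]$ are disjoint. If $(k,k),(i,j)\in D$ with $i<j$ and $k<j$, then $X_k\mapsto X_k+X_j$, $X_i\mapsto X_i+(d_k/c_{ij})X_j$ fixes $Q$. It follows that $(D,\phi)$ is as in the statement.

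Conversely, let $(D,\phi)$ be as in the statement, and let $g\in U_n(q)$ fix $Q$. Put $\ell_i=X_i\circ g$. If $h\geq1$, write $Q=cX_1X_2+Q'$. Comparing the terms which involve $X_1$ gives $\ell_2=X_2$. Then $c(\ell_1-X_1)X_2=Q'-Q'\circ g$, and the right side does not involve $X_2$, so both sides vanish. By induction, $\ell_i=X_i$ for $i\le2h$. If $D_1$ is nonempty, then also $\ell_{2h+1}^2=X_{2h+1}^2$. Since $\ell_n=X_n$, we conclude that $g=1$.

For these pairs $U_D=N$, so the corresponding induced characters are the $\xd$. They are distinct by Theorem~\ref{thm:main}, and counting the labels gives the stated numbers.
\end{proof}

\end{document}
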